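# Casimir invariants of quantum superalgebras: the general eigenvalue formula and generation of the centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dancer, Gould and Links computed the eigenvalues of the Casimir invariants of $U_q(\mathfrak{osp}(m|2n))$ attached to the vector representation. We compute the eigenvalues for every finite-dimensional reference module, on every highest weight module, for all orthosymplectic and exceptional quantum superalgebras. We then identify the algebra generated by the Dancer–Gould–Links invariants and complete them to a generating set of the centre by nesting the construction. The least possible nesting depth is $\min(\lfloor m/2\rfloor,n)$. In particular, for $m\ge4$ and $n\ge2$, the Casimir invariants of finitely many reference modules never generate the centre.

## 1. Introduction

Let $\mathfrak g$ be one of
$$\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\ne n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;\alpha),\quad F(4),\quad G(3),$$
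and let $q$ be generic. Conventions are fixed in §2.

For a finite-dimensional weight module $V$, called the *reference module*, let $\Gamma_V$ be $R_{21}R$ with its first leg evaluated in $V$. Put $N_V=(\theta_V\otimes1)\Gamma_V$, where $\theta$ is the ribbon twist. For $l\in\mathbb Z$ and central $z$, the partial quantum supertraces
$$T_{V,l}(z)=\operatorname{tr}_V\big(N_V^{\,l}\,\Delta(z)\big),\qquad C_{V,l}=T_{V,l}(1)$$
are central [ZG]. If $V$ is simple, $\theta_V$ is a scalar. For the vector module, the $l$-th invariant of [DGL] is
$$(q-q^{-1})^{-l}\sum_{j=0}^l(-1)^{l-j}\binom lj\theta_V^{-j}C_{V,j}.$$

### Previous results

**Eigenvalues.** For ordinary quantum groups they were computed in [GZB]. Gould, Links and Zhang [GLZ, GL] obtained a formula for arbitrary simple $V$ in type I, that is, for $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2|2n)$. They left the other types open. For $\mathfrak{osp}(m|2n)$ with $m\geq3$, the main theorem of [DGL] treats the vector module, by a formula whose denominators vanish at some highest weights. I know of no earlier formula for general $l$ and $V$ for these algebras or for the exceptional ones.

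**The centre.** Luo, Wang and Ye [LWY] proved the Harish-Chandra isomorphism and gave a basis of the centre that uses infinitely many reference modules. The higher Casimir invariants have been conjectured to generate the centre of quantum groups and supergroups; see Dai and Zhang [DZ], who treat the ordinary types $B$, $C$, $D$. Other recent constructions of generators concern $U_q(\mathfrak{gl}(m|n))$ [LLZ] or undeformed enveloping algebras [LW, MNR].

### New results

For central $z$, let $\hat z(\xi)$ be its eigenvalue on modules of highest weight $\xi-\rho$. This is a finite linear combination of functions $q^{(\mu,\xi)}$. Put
$$D(\xi)=\frac{\prod_{\alpha\in\Phi_0^+}\big(q^{(\xi,\alpha)}-q^{-(\xi,\alpha)}\big)}{\prod_{\alpha\in\Phi_1^+}\big(q^{(\xi,\alpha)}-q^{-(\xi,\alpha)}\big)},$$
where $\Phi_0^+$ and $\Phi_1^+$ are the even and odd positive roots.

**Theorem A.** *For every $\mathfrak g$ above, every reference module $V$, every $l\in\mathbb Z$ and every central $z$,*
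$$\widehat{T_{V,l}(z)}(\xi)=\sum_\mu \operatorname{sdim}V_\mu\; q^{\,l(\mu,\mu+2\xi)}\,\frac{D(\xi+\mu)}{D(\xi)}\,\hat z(\xi+\mu).\tag{1}$$
*This is an identity of rational functions in the $q^{(\mu,\xi)}$. If an even module endomorphism $\psi$ of $V$ is inserted in the trace, the same formula holds with $\operatorname{str}_{V_\mu}\psi$ in place of $\operatorname{sdim}V_\mu$.*

The module $V$ need not be simple, semisimple or typical. Corollary 2 gives a version of the formula for $C_{V,l}$ without denominators, valid at every highest weight.

Now let $\mathfrak g=\mathfrak{osp}(m|2n)$ with $m\ge3$ and $n\ge1$. Put
$$r=\lfloor m/2\rfloor,\qquad d=\min(r,n).$$
Let $Z$ be the centre of $U_q(\mathfrak g)$, and write $C_l$ for the invariants $C_{V,l}$ of the vector module. Theorem B (§4) identifies the proper subalgebra of $Z$ that the $C_l$ generate, together with all relations among them.

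To describe the rest of $Z$, define a *family of depth $k$* to be a set
$$\{T_{V_1,l_1}\cdots T_{V_k,l_k}(z): l_1,\dots,l_k\in\mathbb Z\},$$
where $z\in Z$ and the reference modules $V_i$ are fixed. In all statements about $Z$, reference modules have integral weights. The invariants $C_{V,l}$ of one module form a family of depth 1.

**Theorem C.**

1. *$Z$ is generated by the $C_l$ and finitely many families of depth at most $d$. They are listed in §5.*
2. *The algebra generated by the $C_l$ and finitely many families of depth less than $d$ never contains $Z$.*

*In particular, if $m\ge4$ and $n\ge2$, there is no finite set of reference modules whose invariants $C_{V,l}$, $l\in\mathbb Z$, generate $Z$, even together with finitely many further elements of $Z$.*

So the generation conjecture, read with one or finitely many reference modules, fails for quantum supergroups. For $d=1$, I do not decide whether the unnested invariants $C_{V,l}$ of finitely many modules suffice.

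The proof of Theorem A evaluates a chain of two Hopf links in two ways, with a Verma module on the middle component. Hopf links are used in this spirit to compute modified dimensions in [GP], and traces over Verma modules are used to derive difference operators in [EV].

## 2. Conventions and standard facts

The ground field is $\Bbbk=\mathbb C((\hbar))$, and $q^s=e^{\hbar s}$. Let $\alpha_i$ be the distinguished simple roots. They are linearly independent, the form on $\mathfrak h^*$ is nondegenerate, and the graded half-sum $\rho$ of the positive roots satisfies $(2\rho,\alpha_i)=(\alpha_i,\alpha_i)$.

Let $U$ be the quantum superalgebra with generators $E_i$, $F_i$ and $K_\mu$ ($\mu\in\mathfrak h^*$), subject to the usual relations, including all Serre relations. The $K_\mu$ are group-like, and
$$\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i.$$
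This agrees with [DGL] under $E_i=e_iq^{h_i/2}$, $F_i=q^{-h_i/2}f_i$, up to scalars. The subalgebra generated by the $E_i$, $F_i$, $K_{\pm\alpha_i}$ is $U_q(\mathfrak g)$.

On a vector of weight $\omega$, $K_\mu$ acts by $q^{(\mu,\omega)}$. A weight vector is *singular* if all $E_i$ kill it. Let $\mathcal O$ be the category of weight modules with finite-dimensional weight spaces and with weights in finitely many sets $\omega-\mathbb N\Phi^+$.

We use three standard facts; see [Y, KT, ZG], and [Dr] for the twist.

**(U1)** $U$ has a triangular decomposition, and
$$\sum_\beta \operatorname{sdim}U^-_{-\beta}\,X^\beta=\prod_{\alpha\in\Phi_1^+}(1-X^\alpha)\Big/\prod_{\alpha\in\Phi_0^+}(1-X^\alpha).$$

**(U2)** $\mathcal O$ has a braiding $\check R$, given by $R=\mathcal K\Theta$ followed by the graded flip. Here $\mathcal K$ acts by $q^{(\omega,\omega')}$ on a tensor product of vectors of weights $\omega,\omega'$, and
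$$\Theta=\sum_{\gamma\in\mathbb N\Phi^+}\Theta_\gamma,\qquad \Theta_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma,\qquad\Theta_0=1.$$
We write $\Gamma_{X,Y}=\check R_{Y,X}\check R_{X,Y}=\mathcal K\Theta_{21}\mathcal K\Theta$.

**(U3)** There is a natural automorphism $\theta_X$ of each $X\in\mathcal O$. It acts by $q^{(\omega,\omega+2\rho)}$ on singular vectors of weight $\omega$, and $\theta_{X\otimes Y}=\Gamma_{X,Y}(\theta_X\otimes\theta_Y)$.

The proof of Theorem A uses no other property of the distinguished simple roots.

The partial quantum supertrace is $\operatorname{tr}_V(f)=(\operatorname{str}_V\otimes\mathrm{id})\big((K_{2\rho}\otimes1)f\big)$. It sends even module endomorphisms of $V\otimes Y$ to module endomorphisms of $Y$. The computation is recalled in Lemma 1(b).

If $w$ has weight $\omega$ and $y$ is singular of weight $\xi-\rho$, then (U2) gives
$$\Gamma(w\otimes y)=q^{2(\omega,\xi-\rho)}w\otimes y+(\text{terms whose first factor has higher weight}).\tag{2}$$
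Therefore
$$\operatorname{tr}_V\big((\psi\otimes1)\Gamma_{V,Y}\big)\,y=\Big(\sum_\mu \operatorname{str}_{V_\mu}(\psi)\,q^{2(\mu,\xi)}\Big)y.\tag{3}$$

## 3. Proof of Theorem A

### 3.1 A generic weight

Choose an additive map $\operatorname{ht}:\mathfrak h^*\to\mathbb R$ with $\operatorname{ht}\alpha_i=1$ for all $i$. The group algebra $\Bbbk[\mathfrak h^*]=\bigoplus\Bbbk e^\mu$ is a domain. It carries the non-archimedean absolute value
$$\Big|\sum c_\mu e^\mu\Big|=\max_{c_\mu\neq0}2^{\operatorname{ht}\mu},$$
which is trivial on $\Bbbk$. Let $\mathbb F$ be the completion of its fraction field. In a finite-dimensional $\mathbb F$-space, a series whose terms tend to zero converges and may be rearranged freely.

Adjoin a formal weight $\lambda$. That is, extend $q^{(\cdot,\cdot)}$ to a symmetric bicharacter on $\mathfrak h^*\oplus\mathbb Z\lambda$ by
$$q^{(\lambda,\mu)}=e^\mu,\qquad q^{(\lambda,\lambda)}=1.$$
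In this section, modules are over $\mathbb F$ and have weights in this group. Facts (U2) and (U3) still hold, since they follow from identities for $\Theta$ and the bimultiplicativity of $q^{(\cdot,\cdot)}$. It suffices to prove (1) at $\xi=\lambda$.

### 3.2 The trace over a Verma module

Fix $\nu\in\mathfrak h^*$. Let $W$ be the Verma module with an even highest weight vector of weight $\nu-\rho$. Choose a homogeneous weight basis of $W$ defined over $\Bbbk$. Let $Y\in\mathcal O$ have weights in $\lambda+\mathfrak h^*$, and let $\Gamma_{w',w}\in\operatorname{End}Y$ be the matrix entries of $\Gamma_{W,Y}$ in the chosen basis.

**Lemma 1.**

(a) *Fix a weight vector $y\in Y$ and $\eta\in\mathbb Z\Phi$. The vectors $\Gamma_{w',w}\,y$ with $\operatorname{wt}w'=\operatorname{wt}w+\eta$ tend to zero as $\operatorname{ht}(\operatorname{wt}w)\to-\infty$.*

(b) *The series $\zeta_\nu=\operatorname{tr}_W\Gamma_{W,Y}$ converges on each vector of $Y$ and commutes with $U$.*

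(c) *On a singular vector of weight $\xi-\rho$, the operator $\zeta_\nu$ acts by $q^{2(\nu,\xi)}/D(\xi)$.*

*Proof.* (a) Let $\omega=\operatorname{wt}w$. The entry comes from the terms $\mathcal K(\Theta_{\gamma+\eta})_{21}\mathcal K\Theta_\gamma$. Only finitely many $\gamma$ satisfy $U^+_\gamma y\neq0$. The two factors $\mathcal K$ contribute elements of $\Bbbk e^{\omega-\gamma}$ and $\Bbbk e^{\omega+\eta}$, and $U$ acts on $W$ by matrices over $\Bbbk$. Hence
$$\Gamma_{w',w}\,y\in e^{2\omega}L,\qquad L=\sum_\gamma e^{\eta-\gamma}\,U^-_{-\gamma-\eta}U^+_\gamma\, y.$$
The space $L$ is finite-dimensional over $\Bbbk$, lies in one weight space of $Y$, and does not depend on $w,w'$. It is bounded because the absolute value is trivial on $\Bbbk$. Since $|e^{2\omega}|\to0$, (a) follows.

(b) Convergence is the case $\eta=0$ of (a). The operator $\zeta_\nu$ preserves weights. Let $X$ be $E_i$ or $F_iK_{\alpha_i}$. In both cases $\Delta X=X\otimes1+K_{\alpha_i}\otimes X$, and $H=K_{2\rho-\alpha_i}$ commutes with $X$.

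Multiply $\Gamma\,\Delta X=\Delta X\,\Gamma$ on the left by $H\otimes1$ and take the supertrace over $W$. All four series converge by (a), and we get
$$\operatorname{str}_W\big((H\otimes1)\Gamma(X\otimes1)\big)+\zeta_\nu X=\operatorname{str}_W\big((HX\otimes1)\Gamma\big)+X\zeta_\nu.$$
By finite-dimensional cyclicity and $XH=HX$, the contribution of $W_\omega$ to the supertrace on the left equals the contribution of $W_{\omega+\operatorname{wt}X}$ to the one on the right. The two supertraces are therefore equal, so $\zeta_\nu X=X\zeta_\nu$.

(c) By (2), the eigenvalue is $\sum_\beta\operatorname{sdim}U^-_{-\beta}\,q^{2(\nu-\rho-\beta,\xi)}$. By (U1), this equals $q^{2(\nu,\xi)}/D(\xi)$. ∎

### 3.3 Decomposing the tensor product

Let $M$ be the Verma module generated by an even vector $v$ of weight $\lambda-\rho$, and put $Y=V\otimes M$. This module is generated by $V\otimes v$.

List the weights $\mu_1,\mu_2,\dots$ of $V$ by non-increasing height. Let $Y_j$ be the submodule generated by the $V_{\mu_i}\otimes v$ with $i\le j$. Then $Y_j/Y_{j-1}$ is generated by singular vectors of weight $\lambda+\mu_j-\rho$.

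By (U3), $N_V$ acts on $Y$ as $\theta_Y$ divided by the scalar $\theta_M$. So it preserves each $Y_j$ and acts on $Y_j/Y_{j-1}$ by $q^{(\mu_j,\mu_j+2\lambda)}$. These scalars are distinct. Hence $Y=\bigoplus_\mu Y^\mu$ is the direct sum of the eigenspaces of $N_V$, and $Y^{\mu_j}\cong Y_j/Y_{j-1}$.

Let $P_\mu$ be the projection onto $Y^\mu$. Since $Y^\mu$ is generated by singular vectors of weight $\lambda+\mu-\rho$, we have on $Y$
$$N_V^{\,l}\Delta(z)=\sum_\mu q^{\,l(\mu,\mu+2\lambda)}\hat z(\lambda+\mu)P_\mu,\qquad \zeta_\nu=\sum_\mu\frac{q^{2(\nu,\lambda+\mu)}}{D(\lambda+\mu)}P_\mu.\tag{4}$$
The operator $c_\mu=\operatorname{tr}_V((\psi\otimes1)P_\mu)$ is an endomorphism of $M$, hence a scalar in $\mathbb F$. It does not depend on $\nu$. By the first formula in (4), it remains to prove
$$c_\mu=\operatorname{str}_{V_\mu}(\psi)\,\frac{D(\lambda+\mu)}{D(\lambda)}.\tag{5}$$

### 3.4 Exchanging the two traces

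We compute $I=\operatorname{tr}_V\big((\psi\otimes1)\,\zeta_\nu|_Y\big)$ in a second way. The hexagon identities give
$$\Gamma_{W,V\otimes M}=(\check R_{V,W}\otimes1)(1\otimes\Gamma_{W,M})(\check R_{W,V}\otimes1).$$
Group the terms of $I$ by total weight in $W\otimes V$. Each weight space is finite-dimensional. The braidings preserve total weight and intertwine the actions of $\psi$. Cyclicity on each weight space therefore gives
$$I=\operatorname{tr}_{V\otimes W}\big((\psi\otimes\Gamma_{W,M})(\Gamma_{V,W}\otimes1)\big).$$

The entries of $\Gamma_{V,W}$ lie in $\Bbbk$, and they change the weight in $W$ by one of finitely many amounts. By Lemma 1(a), the individual terms of this last series tend to zero. We may therefore sum over $V$ first.

By (3), $\operatorname{tr}_V((\psi\otimes1)\Gamma_{V,W})$ acts on $W$ as the scalar $\sum_\mu\operatorname{str}_{V_\mu}(\psi)q^{2(\mu,\nu)}$. The remaining sum over $W$ is $\zeta_\nu|_M$, which is given by Lemma 1(c). Comparing with (4), we obtain
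$$\sum_\mu c_\mu\frac{q^{2(\nu,\lambda+\mu)}}{D(\lambda+\mu)}=I=\Big(\sum_\mu\operatorname{str}_{V_\mu}(\psi)\,q^{2(\mu,\nu)}\Big)\frac{q^{2(\nu,\lambda)}}{D(\lambda)}$$
for every $\nu\in\mathfrak h^*$.

Cancel $q^{2(\nu,\lambda)}$. The characters $\nu\mapsto q^{2(\mu,\nu)}$ are distinct, hence linearly independent over $\mathbb F$. This proves (5) and Theorem A. ∎

### 3.5 A formula valid at every weight

Define $b_\beta(\mu)\in\Bbbk$ by
$$\sum_{\beta\in\mathbb N\Phi^+}b_\beta(\mu)X^\beta=\prod_{\alpha\in\Phi_0^+}\frac{1-q^{-2(\mu,\alpha)}X^\alpha}{1-X^\alpha}\prod_{\alpha\in\Phi_1^+}\frac{1-X^\alpha}{1-q^{-2(\mu,\alpha)}X^\alpha}.$$

**Corollary 2.** *Let $h$ be the minimum of $\operatorname{ht}(l\mu)$ over the weights $\mu$ of $V$. For every $\Lambda\in\mathfrak h^*$, the invariant $C_{V,l}$ acts on every module of highest weight $\Lambda$ by the finite sum*
$$\sum_\mu\operatorname{sdim}V_\mu\;q^{\,l(\mu,\mu)+2(\rho,\mu)}\sum_{\operatorname{ht}\beta\le\operatorname{ht}(l\mu)-h}b_\beta(\mu)\,q^{2(l\mu-\beta,\,\Lambda+\rho)}.$$

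*Proof.* Expanding (1) in $\mathbb F$ gives this expression, with $\lambda$ in place of $\Lambda+\rho$ and with no bound on $\beta$.

The least height of a monomial defines a second valuation on the fraction field of $\Bbbk[\mathfrak h^*]$. It takes the value $0$ on each $D(\lambda+\mu)/D(\lambda)$. By (1), every monomial of $\hat C_{V,l}(\lambda)\in\Bbbk[\mathfrak h^*]$ therefore has height at least $2h$. So the terms of the expansion with $\operatorname{ht}(l\mu-\beta)<h$ cancel. The remaining identity lies in $\Bbbk[\mathfrak h^*]$ and can be specialised at $\lambda=\Lambda+\rho$. ∎

## 4. The algebra generated by the vector invariants

From now on $\mathfrak g=\mathfrak{osp}(m|2n)$, with $m\ge3$ and $n\ge1$, and $V$ is the vector module. Its even weights are $\pm\varepsilon_i$ ($i\le r$), together with $0$ if $m$ is odd. Its odd weights are $\pm\delta_j$ ($j\le n$). We have $(\varepsilon_i,\varepsilon_i)=1$ and $(\delta_j,\delta_j)=-1$. Also $\theta_V=q^c$, where $c=m-2n-1$.

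We write $\hat z=\hat z(\lambda)$ in the variables $x_i=q^{2(\lambda,\varepsilon_i)}$ and $y_j=q^{2(\lambda,\delta_j)}$. Put
$$u_i=x_i+x_i^{-1},\quad v_j=y_j+y_j^{-1},\quad Q=\prod_{i,j}(u_i-v_j),\quad \pi_\pm=\prod_i\big(x_i^{1/2}\pm x_i^{-1/2}\big).$$
Then
$$D(\lambda)=\pm\, Q^{-1}\prod_{i<i'}(u_i-u_{i'})\prod_{j<j'}(v_j-v_{j'})\prod_i d_0(x_i)\prod_j d_1(y_j),\tag{6}$$
where
$$\big(d_0(x),d_1(y)\big)=\begin{cases}\big(1,\ y-y^{-1}\big),& m\text{ even},\\ \big(x^{1/2}-x^{-1/2},\ y^{1/2}+y^{-1/2}\big),& m\text{ odd}.\end{cases}$$

Let $S=\Bbbk[u,v]^{S_r\times S_n}$. Let $J\subset S$ be the ring of supersymmetric polynomials: those whose restriction to $u_1=v_1$ is independent of $u_1$. It is generated by the $p_k=\sum u_i^k-\sum v_j^k$ [St]. The kernel of the resulting map from symmetric functions onto $J$ is spanned by the Schur functions $s_\kappa$ with $\kappa_{r+1}>n$ [BR].

The integral weight lattice $P$ consists of the weights whose $\delta$-coordinates are integers and whose $\varepsilon$-coordinates lie all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. In our notation, [LWY, Theorem A] reads as follows.

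> The map $z\mapsto\hat z$ is an isomorphism from $Z$ onto the ring of Weyl-invariant linear combinations of the $q^{(\mu,\lambda)}$, $\mu\in2P\cap\mathbb Z\Phi$, whose restriction to $y_1=x_1$ is independent of $x_1$.

Define
$$\Pi=\begin{cases}\{\pi_+\},&m\text{ odd},\\ \{\pi_+\pi_-\},&m\equiv2\pmod 4,\\ \{\pi_+,\pi_-,\pi_+\pi_-\},&m\equiv0\pmod4.\end{cases}$$
The image of $Z$ is then (compare [SV])
$$\hat Z=J\oplus\bigoplus_{\pi\in\Pi}\pi QS.\tag{7}$$

Indeed, the Weyl invariants form $S\oplus\bigoplus_{\pi\in\Pi}\pi S$. These summands transform by distinct characters of the group $\mathcal G$ of the four substitutions $x_1^{1/2}\mapsto\pm x_1^{\pm1/2}$. They still do so after putting $y_1=x_1$. So the independence condition says that the first component lies in $J$ and that the others vanish at $u_1=v_1$. By symmetry, the others are then divisible by $Q$.

Finally, put
$$G(s)=\frac{\prod_i(s+s^{-1}-u_i)}{\prod_j(s+s^{-1}-v_j)},\qquad \varphi(w)=\frac1{1-w^2}\times\begin{cases}q^{-1}-qw^2,&m\text{ even},\\(1+qw)(1-q^{-1}w),&m\text{ odd}.\end{cases}$$

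**Theorem B.** *We have*
$$\sum_{l\ge0}\hat C_l\,w^l=\frac1{1-w^2}+\frac1{q-q^{-1}}\Big(\varphi(w)\frac{G(q^{-1}w)}{G(qw)}-q^{-c}\Big).\tag{8}$$
*Consequently:*

1. *The $\hat C_l$, $l\ge1$, generate exactly $J$.*
2. *Formula (8) gives an invertible triangular change of variables between the $\hat C_l$ and the $p_k$. Under it, the relations among the $C_l$ are exactly the linear combinations of the $s_\kappa$ with $\kappa_{r+1}>n$.*
3. *On highest weight modules, the eigenvalues of $C_1,\dots,C_{r+n}$ determine those of all $C_l$, $l\geq 1$.*

Generating series of this shape are known for Birman–Murakami–Wenzl algebras [BB].

*Proof.* By Theorem A, the left side of (8) is
$$\sum_\mu\operatorname{sdim}V_\mu\,\frac{D(\lambda+\mu)}{D(\lambda)}\,\frac1{1-X_\mu w},\qquad X_{\pm\varepsilon_i}=qx_i^{\pm1},\quad X_{\pm\delta_j}=q^{-1}y_j^{\pm1},\quad X_0=1.$$
Both sides of (8) vanish at $w=\infty$. Their poles are simple and lie among the points $X_\mu^{-1}$ and $\pm1$. So it suffices to compare polar parts.

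For $\mu\ne0$, multiply the right side by $1-X_\mu w$ and let $w\to X_\mu^{-1}$. The factors of $G$ belonging to the other variables give the ratio by which the first three factors of (6) change under $\lambda\mapsto\lambda+\mu$. The remaining factor is
$$\varphi(q^{-1}x^{-1})\,\frac{qx-q^{-1}x^{-1}}{x-x^{-1}}=\frac{d_0(q^2x)}{d_0(x)}\qquad\text{if }X_\mu=qx,\ x=x_i^{\pm1},$$
$$-\varphi(qy^{-1})\,\frac{q^{-1}y-qy^{-1}}{y-y^{-1}}=-\frac{d_1(q^{-2}y)}{d_1(y)}\qquad\text{if }X_\mu=q^{-1}y,\ y=y_j^{\pm1}.$$
These agree with the left side.

At $w=\pm1$ we have $G(q^{-1}w)=G(qw)$. The limit of $(1\mp w)\varphi(w)/(q-q^{-1})$ is $-\frac12$, except that it is $+\frac12$ at $w=1$ for odd $m$. After adding $1/(1-w^2)$, the only polar part left is $1/(1-w)$ for odd $m$. This is the term $\mu=0$, so (8) holds.

Next, put $\tilde p_k=\sum_i(x_i^k+x_i^{-k})-\sum_j(y_j^k+y_j^{-k})$. It equals $p_k$ plus a linear combination of $1,p_1,\dots,p_{k-1}$. Moreover,
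$$\frac{G(q^{-1}w)}{G(qw)}=q^{2(r-n)}\exp\sum_{k\ge1}\frac{q^k-q^{-k}}{k}\,\tilde p_k\,w^k.$$
So $\hat C_l$ is a nonzero multiple of $p_l$ plus a polynomial in $p_1,\dots,p_{l-1}$. Assertions 1 and 2 follow from [St] and [BR].

For assertion 3, the values of $p_1,\dots,p_{r+n}$ determine $\prod(1-v_jw)/\prod(1-u_iw)$ modulo $w^{r+n+1}$. Two such fractions that agree to this order are equal, as one sees by cross-multiplying. Hence all $p_k$ are determined. ∎

## 5. Depth $d$ suffices

### The generators

For $1\le k\le d$, let $V^{(k)}$ be a direct summand of $V^{\otimes k}$ with the supercharacter of

- the $k$-th super exterior power of $V$, if $r\le n$;
- the $k$-th super symmetric power of $V$, if $r>n$.

Such a summand exists. In the standard basis, $R$ acts on $V\otimes V$ by a matrix over $\mathbb C[[\hbar]]$ congruent to $1$ modulo $\hbar$ (see the explicit Lax operator in [DGL]). So some linear combination of braid operators on $V^{\otimes k}$ reduces modulo $\hbar$ to the antisymmetriser, or to the symmetriser. By Hensel's lemma, a polynomial in this operator is an idempotent with the same reduction. Take its image.

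Put $T_{k,l}=T_{V^{(k)},l}$ for $l\ge1$, and $T_{k,0}=\mathrm{id}$. For $\pi\in\Pi$, let $z_\pi\in Z$ be the element with $\hat z_\pi=\pi Q$. There are at most three such elements.

**Proposition 3.** *As a module over $\Bbbk[C_1,C_2,\dots]$, the centre $Z$ is generated by $1$ and the elements*
$$T_{1,l_1}\cdots T_{d,l_d}(z_\pi),\qquad\pi\in\Pi,\quad l_1,\dots,l_d\ge0.\tag{9}$$

The elements (9) lie in $2^d|\Pi|$ families of depth at most $d$, so this proves Theorem C(1).

*Proof.* Twice any weight of $V^{(k)}$ lies in $\mathbb Z\Phi$. By (U2), the entries of $N_{V^{(k)}}^{\pm1}$ lie in $U_q(\mathfrak g)$, so every $T_{V^{(k)},l}$ preserves $Z$. By (1) and (6), its action on $\hat Z$ commutes with $\mathcal G$. It therefore preserves each summand of (7).

Fix $\pi$. Put $\omega_k=(1^k,0,\dots,0)$ and $\kappa=\sum l_k\omega_k$, so that $\kappa$ runs over the partitions with at most $d$ parts. The image of (9) has the form $\pi Qg_\kappa$ with $g_\kappa\in S$. By (7) and Theorem B, we must show that
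$$S=\sum_\kappa Jg_\kappa.$$
Assume first that $r\le n$.

**Step 1: the top-degree part.** Grade by total degree in $x,y$. If $g\in S$ has top homogeneous part $g^{\rm top}(u,v)$, then its top part as a Laurent polynomial is $g^{\rm top}(x,y)$.

By (6), $A=D(\lambda)\pi Q$ is a Laurent polynomial in the $x_i^{1/2},y_j^{1/2}$. Its top part is $\pm\operatorname{Alt}_{\alpha^0}(x)\operatorname{Alt}_{\beta^0}(y)$, where $\operatorname{Alt}_\alpha(x)=\det(x_i^{\alpha_j})$. The sequences $\alpha^0$ and $\beta^0$ have positive entries in $\frac12\mathbb Z$ and decrease in steps of 1.

After multiplication by $D(\lambda)$, formula (1) becomes a difference operator with monomial coefficients. For $l\ge1$, the operator corresponding to $T_{k,l}$ raises degree by at most $kl$. Its part of degree $kl$ is
$$f\longmapsto\sum_{\substack{a\in\{0,1\}^r,\ b\in\mathbb N^n\\|a|+|b|=k}}(-1)^{|b|}\,q^{\,l(|a|-\sum b_j^2)}\,x^{la}y^{lb}\,f(q^{2a}x,\,q^{-2b}y).\tag{10}$$
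Thus $\deg g_\kappa\le|\kappa|$. Let $\bar g_\kappa$ be its part of degree $|\kappa|$. Applying the operators (10) with $l_k\geq1$ in succession to $\operatorname{Alt}_{\alpha^0}\operatorname{Alt}_{\beta^0}$ gives $\operatorname{Alt}_{\alpha^0}\operatorname{Alt}_{\beta^0}\,\bar g_\kappa(x,y)$.

**Step 2: the highest power of $q$.** A term in this expansion is specified by an initial monomial $x^{\tau\alpha^0}y^{\tau'\beta^0}$, with $\tau\in S_r$ and $\tau'\in S_n$, and a choice of $(a,b)$ at each step.

At a given stage, let $\alpha$ be $\alpha^0$ plus the sum of the $l_k\omega_k$ over the steps already performed. Let $x^\gamma y^\eta$ be the current monomial. By induction, $\gamma$ and $\eta$ have positive entries, and any $j$ entries of $\gamma$ have sum at most $\alpha_1+\dots+\alpha_j$. So the next step, with parameters $(k,l)$, contributes the exponent of $q$
$$l\Big(|a|-\sum b_j^2\Big)+2a\cdot\gamma-2b\cdot\eta\ \le\ lk+2(\alpha_1+\dots+\alpha_k).$$
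When $\gamma=\tau\alpha$, equality holds exactly for $b=0$ and $a=\tau\omega_k$, because $\alpha$ is positive and strictly decreasing. The next $x$-exponent is then $\tau(\alpha+l\omega_k)$.

Hence the terms with equality at every step sum to $q^e\operatorname{Alt}_{\alpha^0+\kappa}\operatorname{Alt}_{\beta^0}$, for an integer $e=e(\kappa)$. All other terms carry lower powers of $q$. By the bialternant formula,
$$q^{-e}\bar g_\kappa\in s_\kappa(u)+q^{-1}\,\mathbb Q[q^{-1}][u,v].\tag{11}$$

**Step 3: spanning.** Since $\sum v_j^k=\sum u_i^k-p_k$, we have $S=J\cdot\Bbbk[u]^{S_r}$. So each homogeneous component of $S$ is spanned by finitely many products $p\,s_\kappa(u)$, where $p$ is a monomial in the $p_k$.

The corresponding products $p\,q^{-e}\bar g_\kappa$ also span it. Indeed, by (11), some maximal minor of their coefficient matrix is a polynomial in $q^{-1}$ over $\mathbb Q$ with nonzero constant term, and $q$ is transcendental. Induction on degree gives $S=\sum Jg_\kappa$.

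If $r>n$, the top-degree operator for the symmetric power is $(-1)^k$ times (10), with the roles of $x$ and $y$ interchanged and $q$ replaced by $q^{-1}$. The same proof applies, with $s_\kappa(v)$ in place of $s_\kappa(u)$. ∎

## 6. Smaller depth does not suffice

We prove Theorem C(2). Fix finitely many families of depth less than $d$. Let $\mathcal A$ be the algebra generated by $J$ and by the images $\hat z$ of their members. We must show that $\hat Z\not\subset\mathcal A$. Put $\mathcal R=\Bbbk[x_i^{\pm1/2},y_j^{\pm1}]$.

**Step 1: $\mathcal A\subset J+Q\mathcal R$.** Splitting the reference modules into direct summands only enlarges $\mathcal A$. So assume that the weights of each one lie in a single coset of $\mathbb Z\Phi$.

By (U2), a member $T_{V_1,l_1}\cdots T_{V_k,l_k}(z)$ then lies in $K_\gamma U_q(\mathfrak g)$. Here $\gamma=2\sum l_i\mu_i\in2P$, and $\mu_i$ is any weight of $V_i$. Let $f\in\mathcal R$ be its image. If $\gamma\in\mathbb Z\Phi$, then $f\in\hat Z$ and (7) applies.

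Otherwise $m\equiv2\pmod4$ and the $\varepsilon$-coordinates of $\gamma$ are odd. By (1), (6) and (7), $f$ is then odd in each $x_i^{1/2}$. Also $2\gamma\in\mathbb Z\Phi$, so $f^2\in\hat Z$. The restriction of $f$ to $y_j=x_i^{\pm1}$ is thus odd in $x_i^{1/2}$, while its square is independent of $x_i$. This restriction must be zero. Hence $Q$ divides $f$.

**Step 2: a derivation.** Define a homomorphism
$$\operatorname{res}:\mathcal R\to\Bbbk[t_1^{\pm1/2},\dots,t_d^{\pm1/2}]$$
by $x_i^{1/2}\mapsto t_i^{1/2}$ and $y_i\mapsto t_i$ for $i\le d$. Send the remaining $x_i^{1/2}$ and $y_j$ to $2$. Then $\operatorname{res}Q=0$ and $\operatorname{res}J\subset\Bbbk$.

Let $\sigma$ be the involution $x_1^{1/2}\mapsto-x_1^{1/2}$ if $m$ is odd, and $x_1^{1/2}\mapsto x_1^{-1/2}$ if $m$ is even. It fixes $S$. It negates the element $\pi_0\in\Pi$, where $\pi_0=\pi_+$ for odd $m$ and $\pi_0=\pi_+\pi_-$ for even $m$.

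For $f\in J+Q\mathcal R$, put
$$\partial f=\operatorname{res}\frac{f-\sigma f}{Q}.$$
Then $\partial J=0$. Since $\operatorname{res}f=\operatorname{res}\sigma f$, we also have
$$\partial(fg)=\operatorname{res}(f)\,\partial g+\operatorname{res}(g)\,\partial f,$$
and the two coefficients lie in $\Bbbk$. So $\partial\mathcal A$ is the $\Bbbk$-linear span of the $\partial f$, where $f$ runs over the images of the members of our families.

**Step 3: supports.** Call a subset of a real vector space *thin* if it lies within bounded distance of a finite union of linear subspaces of dimension less than $d$. Finite unions and linear images of thin sets are thin. The *support* of a Laurent polynomial is its set of exponents.

By iterating Theorem A, the images of the members of a family of depth $k<d$ have the form
$$f=\sum_{\mu_1,\dots,\mu_k}c(l,\mu)\;q^{2(\lambda,\;l_1\mu_1+\dots+l_k\mu_k)}\;\frac{D(\lambda+\sum\mu_i)\,\hat z(\lambda+\sum\mu_i)}{D(\lambda)},\qquad c(l,\mu)\in\Bbbk.$$
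Here $\mu_i$ runs over the weights of $V_i$. The fractions are finite in number and do not depend on $l$. Choose a nonzero $\sigma$-invariant common denominator $B\in\mathcal R$ for all of them, over all our families. Then all the polynomials $Bf$ are supported in one thin set. The same is true of the polynomials
$$BQ\,h_f=Bf-\sigma(Bf),\qquad\text{where } h_f=(f-\sigma f)/Q.$$

Choose a monomial $\mathfrak d$ in the Euler operators $x_i\,\partial/\partial x_i$ and $y_j\,\partial/\partial y_j$, of least order such that
$$b=\operatorname{res}\mathfrak d(BQ)\ne0.$$
It exists because, in characteristic zero, the derivatives of a nonzero Laurent polynomial cannot all vanish at a point. By minimality and the Leibniz rule,
$$b\,\partial f=\operatorname{res}\mathfrak d(BQ\,h_f).$$
Euler operators do not enlarge supports, and $\operatorname{res}$ acts linearly on exponents. Together with Step 2, this shows that all elements of $b\,\partial\mathcal A$ are supported in a single thin subset of $\mathbb R^d$.

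**Step 4: comparison with the centre.** For a partition $\kappa$ with at most $d$ parts, let $m_\kappa$ be the monomial symmetric polynomial in $u$ if $r=d$, and in $v$ otherwise. By (7), $\pi_0Qm_\kappa\in\hat Z$. We have
$$b\,\partial(\pi_0Qm_\kappa)=2b\,\operatorname{res}(\pi_0)\,m_\kappa(t_1+t_1^{-1},\dots,t_d+t_d^{-1}).$$
Since $b\operatorname{res}(\pi_0)\neq0$, the lexicographically leading exponent is $\kappa+\kappa_0$ for a fixed vector $\kappa_0$.

The number of these exponents in a ball of radius $N$ grows like $N^d$. A thin set contains only $O(N^{d-1})$ points of $\frac12\mathbb Z^d$ in that ball. Hence some $\pi_0Qm_\kappa$ lies outside $\mathcal A$. This proves Theorem C(2).

The last assertion of Theorem C follows because $d\ge2$ when $m\ge4$ and $n\ge2$, while a single element of $Z$ is a family of depth 0. ∎
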